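\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ut}{\tilde{\bs u}}
\newcommand{\eps}{\bs\varepsilon}
\newcommand{\ebar}{\bar{\bs\varepsilon}}
\newcommand{\sbar}{\bar{\bs\sigma}}
\newcommand{\pbar}{\bar{\bs p}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Nonlinear Ising-Encoded Homogenization:\\ Stress as a Magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halla and De recently showed that, when a linear-elastic representative volume element (RVE) is encoded in an Ising Hamiltonian, its homogenized stress is a one-local observable. They left the nonlinear case open. Here, we obtain a two-local Hamiltonian with a one-local stress observable for every material whose energy, or incremental energy, has a tangent stiffness bounded above. This includes models of plasticity, damage and phase transformation, and convexity is not required. We encode an eigenstrain in place of the displacement. The macroscopic strain then acts as a magnetic field, and the stress is read from the magnetization. The bound on the tangent is also necessary for Hamiltonians of this form. For accuracy $\delta$, the observable can be confined to $O(\log(1/\delta))$ qubits, whatever the size of the mesh. For convex materials, grid spacing $\Delta$ and any state within $\eta$ of the ground energy, the mean-square stress error is $O(\eta+\Delta^2)$, with no dependence on a spectral gap or a condition number. Finally, shifting the grid at random makes the mean ground-state stress equal to the finite-element stress exactly in linear elasticity, and reduces the bias from first to second order in $\Delta$ for smooth, uniformly convex laws.
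\end{abstract}

\section{Introduction}
\label{sec:intro}

The macroscopic response of a heterogeneous solid can be computed by imposing a strain on a representative volume element (RVE), finding its equilibrium, and averaging the stress~\cite{Hill1963,Feyel2000,Geers2010}. For a linear material, a few such solutions determine the response at all strains. For a nonlinear material, the RVE has to be solved again at each macroscopic integration point and each load step. The nonlinear case therefore accounts for most of the cost of multiscale analysis.

Two kinds of quantum representation have been studied for these problems. Amplitude encodings have been used for periodic RVEs and multiscale analysis~\cite{Liu2024,Wang2026}, for extracting the homogenized stress without a full readout~\cite{Xu2026}, and for one-dimensional hyperelasticity with polynomial approximations of the energy~\cite{Kouskiya2026}. Basis encodings store the unknowns as bit strings and turn a quadratic energy into an Ising Hamiltonian~\cite{RaisuddinDe2022}. In this setting, Nguyen et al.~\cite{Nguyen2024} treat nonlinear problems by a sequence of quadratic minimizations. The precision can be raised by adaptive sequences of grids~\cite{Srivastava2019,LeeJun2024}, and randomized number representations have also been proposed~\cite{Endo2024}. Eigenstrains have been used as spins for martensites with a finite set of variants~\cite{Sandt2023,Santos2024}.

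The closest work is that of Halla and De~\cite{HallaDe2026}. They encode the displacement fluctuation of a linear-elastic RVE and prove that the strain derivative of the Hamiltonian is a one-local operator whose expectation is the averaged stress of the encoded field. Their result has three limitations. It relies on linearity, and they identify the nonlinear case as an open problem. The observable generally involves qubits from the whole mesh. Its ground-state value carries an error of first order in the grid spacing, and the available error bounds involve the condition number of the stiffness matrix and the spectral gap of the Hamiltonian.

In this work, we address all three. We first show that the displacement encoding is one-local only when the averaged stress is affine in the displacement, so a change of variables is needed. We then encode the eigenstrain relative to a homogeneous reference medium, and obtain the following results.
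\begin{enumerate}
\item Every material with a tangent bounded above has a two-local Hamiltonian, with strain-independent couplings, whose stress observable is one-local (Theorems~\ref{thm:exact} and~\ref{thm:observable}). The observable can be placed on a register whose size does not depend on the mesh (Corollary~\ref{cor:register}).
\item The stress error of any state is controlled by its energy alone, with absolute constants (Theorem~\ref{thm:accuracy}).
\item The bound on the tangent is necessary. For a general law, our qubit count per material point is optimal up to a factor $\sqrt{\log(1/\delta)}$ among Hamiltonians of this form with polynomially bounded coefficients (Theorem~\ref{thm:optimal}).
\item A random shift of the grid removes the encoding bias in linear elasticity, also for the Hamiltonian of~\cite{HallaDe2026} itself (Corollary~\ref{cor:linear}). For smooth, uniformly convex laws on $Q$ equally weighted quadrature points, the bias is $O(\Delta^2)$ and the error of a single ground-state measurement is $O(\Delta^2+\Delta Q^{-1/4})$ (Theorem~\ref{thm:shift}).
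\end{enumerate}

Several tools are classical. The eigenstrain functional is the Hashin--Shtrikman principle in the nonlinear form of Talbot and Willis~\cite{Hashin1962,Talbot1985}. The reduction of on-site terms to quadratic ones is due to Rosenberg and to Anthony et al.~\cite{Rosenberg1975,Anthony2017}. Random shifts are known as dithering in lattice quantization, where the quadratic case is well understood~\cite{Zamir1996}. The contribution of this paper is the construction of the stress observable from these tools and the four results above.

Section~\ref{sec:rve} states the nonlinear RVE problem, and Section~\ref{sec:ising} encodes it. Section~\ref{sec:stress} treats the stress observable, and Section~\ref{sec:shift} treats shifted grids. Section~\ref{sec:example} gives analytical examples, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

\section{Reduced nonlinear RVE problem}
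\label{sec:rve}

In this section, we fix the notation and rewrite the finite-element problem in terms of eigenstrains.

Let the mesh have $Q$ quadrature points with weights $w_q>0$, normalized by $\sum_qw_q=1$. Strains and stresses are work-conjugate vectors in $\R^d$. With macroscopic strain $\ebar$ and reduced fluctuation vector $\ut\in\R^n$, the local strain is $\eps_q=\ebar+\bs B_q\ut$. The boundary conditions give $\sum_qw_q\bs B_q=0$. The RVE energy and the effective energy are
\begin{equation}
\Pi(\ut,\ebar)=\sum_qw_qW_q(\ebar+\bs B_q\ut),
\qquad
\bar W(\ebar)=\min_{\ut}\Pi(\ut,\ebar).
\label{eq:Pi}
\end{equation}

\begin{assumption}
\label{ass:W}
There is a symmetric matrix $\bs C_0\succ0$ such that, for each $q$, the law $W_q:\R^d\to[0,\infty)$ makes $\frac14\eps^T\bs C_0\eps-W_q(\eps)$ convex. The minimum in Eq.~\eqref{eq:Pi} is attained.
\end{assumption}

For a smooth law, the first condition says that the tangent stiffness is at most $\bs C_0/2$. It is preserved by minimization over internal variables, because a supremum of convex functions is convex. It therefore holds for the variational updates~\cite{Ortiz1999} of small-strain plasticity and damage, and for minima of quadratic wells, as soon as $\bs C_0$ is twice an upper bound for the elastic stiffness. Voids, perfect plasticity and softening are allowed.

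We rescale strains by $\bs C_0^{1/2}$ and stresses by $\bs C_0^{-1/2}$, so that $\bs C_0=\bs I$ from now on. Thus $|\bs\sigma|^2$ stands for $\bs\sigma^T\bs C_0^{-1}\bs\sigma$ in physical units.

For fields $\bs p=(\bs p_q)_{q\le Q}$ we use the inner product $\langle\bs p,\bs v\rangle=\sum_qw_q\bs p_q\cdot\bs v_q$, its norm $\norm{\cdot}$, and the average $\pbar=\sum_qw_q\bs p_q$. Gradients with respect to fields refer to this inner product. Let $\Gamma$ be the orthogonal projection onto the fluctuation strains $\bs B\ut$, and $P$ the orthogonal projection onto constant fields. Then $\Gamma P=0$. The operator $\Gamma$ is the discrete Green operator of the reference medium, familiar from FFT-based methods~\cite{Moulinec1998}. It is computed once for a given mesh and $\bs C_0$.

Define
\begin{equation}
\varphi_q(\eps)=\tfrac12|\eps|^2-W_q(\eps),
\qquad
\varphi_q^*(\bs p)=\max_{\eps}\big[\bs p\cdot\eps-\varphi_q(\eps)\big].
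\end{equation}
The function $\varphi_q$ is strongly convex with modulus $\frac12$. Hence $\varphi_q^{**}=\varphi_q$, and $\varphi_q^*$ is convex with a $2$-Lipschitz gradient~\cite[Prop.~12.60]{Rockafellar1998}. The eigenstrain functional is
\begin{equation}
\Phi(\bs p,\ebar)=\tfrac12|\ebar|^2-\ebar\cdot\pbar-\tfrac12\norm{\Gamma\bs p}^2+\sum_qw_q\varphi_q^*(\bs p_q).
\label{eq:Phi}
\end{equation}
The following lemma is the discrete form of the principle in~\cite{Hashin1962,Talbot1985}.

\begin{lemma}[Eigenstrain form of the RVE problem]
\label{lem:HS}
Under Assumption~\ref{ass:W}, $\bar W(\ebar)=\min_{\bs p}\Phi(\bs p,\ebar)$. If $\eps_q^*$ are the strains of a minimizer of $\Pi$, then any choice $\bs p_q^*\in\partial\varphi_q(\eps_q^*)$ minimizes $\Phi$. For differentiable laws, $\bs p_q^*=\eps_q^*-\nabla W_q(\eps_q^*)$, so the averaged stress is $\ebar-\pbar^*$. At fixed $\ebar$, all fields $\bs p,\bs v$ satisfy
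\begin{equation}
\Phi(\bs p+\bs v)\le\Phi(\bs p)+\langle\nabla\Phi(\bs p),\bs v\rangle+\norm{\bs v}^2 .
\label{eq:smooth}
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi_q=\varphi_q^{**}$, we have $W_q(\eps)=\min_{\bs p}[\frac12|\eps|^2-\eps\cdot\bs p+\varphi_q^*(\bs p)]$, with the minimum attained on $\partial\varphi_q(\eps)$. Summing over $q$ and using $\sum_qw_q\bs B_q=0$ gives $\Pi=\min_{\bs p}\Psi$, where
\begin{equation}
\Psi(\ut,\bs p,\ebar)=\tfrac12|\ebar|^2-\ebar\cdot\pbar+\tfrac12\norm{\bs B\ut}^2-\langle\bs B\ut,\bs p\rangle+\sum_qw_q\varphi_q^*(\bs p_q).
\label{eq:Psi}
\end{equation}
For fixed $\bs p$, the minimum over $\ut$ is attained at $\bs B\ut=\Gamma\bs p$ and equals $\Phi$. Exchanging the two minimizations proves the statements about minimizers. In Eq.~\eqref{eq:Phi}, the last sum has a $2$-Lipschitz gradient and the other terms are concave in $\bs p$. This proves Eq.~\eqref{eq:smooth}.
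\end{proof}

By Lemma~\ref{lem:HS}, $\bar\varphi(\ebar)=\frac12|\ebar|^2-\bar W(\ebar)$ is a maximum of affine functions, hence convex, and $\pbar^*\in\partial\bar\varphi(\ebar)$. The effective stress--strain graph is
\begin{equation}
\mathcal S=\{(\ebar,\bs\sigma):\ \ebar-\bs\sigma\in\partial\bar\varphi(\ebar)\}.
\end{equation}
Where $\bar W$ is differentiable, the only stress on $\mathcal S$ is the finite-element homogenized stress $\sbar=\nabla\bar W=\ebar-\pbar^*$. At a kink of $\bar W$, the graph contains the whole stress drop. If all $W_q$ are convex, so is $\bar W$. A convex $\bar W$ is differentiable everywhere, because $\bar W$ and $\bar\varphi$ are then convex functions with a smooth sum.

\section{Ising Hamiltonian formulation}
\label{sec:ising}

We now encode each eigenstrain component with $L\ge1$ bits,
\begin{equation}
p_{q,i}=-R+\xi_{q,i}+\Delta\sum_{\ell=0}^{L-1}2^\ell b_{q,i,\ell},
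\qquad
\Delta=2^{1-L}R .
\label{eq:encoding}
\end{equation}
The offset $\bs\xi\in[0,\Delta)^{dQ}$ is arbitrary until Section~\ref{sec:shift}. The encoded fields are the points of $\bs\xi+\Delta\mathbb Z^{dQ}$ in $[-R,R)^{dQ}$. As with any fixed-point encoding, the interval must contain the solution. We assume that, at the strain considered, some minimizer satisfies
\begin{equation}
|p^*_{q,i}|\le R-\Delta\qquad\text{for all }q,i.
\label{eq:window}
\end{equation}
An a priori choice of $R$ for uniformly convex laws is given in Section~\ref{sec:shift}.

The first three terms of $\Phi$ are at most quadratic in the bits. Each remaining term involves the $dL$ bits of one quadrature point and does not depend on $\ebar$. The next lemma, proved in Appendix~\ref{app:qubits} for completeness, makes these terms quadratic.

\begin{lemma}[Quadratization~\cite{Rosenberg1975,Anthony2017}]
\label{lem:quad}
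For every $f:\{0,1\}^m\to\R$ there is a quadratic polynomial $g(\bs b,\bs y)$, with at most $3\cdot2^{m/2}$ auxiliary bits $\bs y$ and coefficients at most $2^{O(m)}\max|f|$ in size, such that $\min_{\bs y}g(\bs b,\bs y)=f(\bs b)$. If $f$ is computed in fixed-point form by a circuit of $S$ NAND gates, a quadratization with $S$ auxiliary bits exists.
\end{lemma}

Let $g_q$ be a quadratization of $\varphi_q^*(\bs p_q(\bs b))$. For a linear material, $\varphi_q^*$ is already quadratic and no auxiliary bits are used. To each bit string $x=(\bs b,\bs y)$ we assign the energy
\begin{equation}
E_x(\ebar)=\tfrac12|\ebar|^2-\ebar\cdot\pbar(\bs b)-\tfrac12\norm{\Gamma\bs p(\bs b)}^2+\sum_qw_q\,g_q(\bs b_q,\bs y_q).
\label{eq:Ex}
\end{equation}
Replacing every bit by $(I-Z)/2$ on its own qubit gives
\begin{equation}
\hat H(\ebar)=\tfrac12|\ebar|^2I-\ebar\cdot\hat{\bs M}+\hat H_0,
\qquad
\hat M_i=\Big(\bar\xi_i-\frac\Delta2\Big)I-\Delta\sum_{q,\ell}w_q2^{\ell-1}Z_{q,i,\ell}.
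\label{eq:H}
\end{equation}
Here $\hat H_0$ represents the last two terms of Eq.~\eqref{eq:Ex}, and $\hat{\bs M}$ is a weighted magnetization. The following theorem relates $\hat H$ to the RVE problem.

\begin{theorem}[Exactness of the nonlinear encoding]
\label{thm:exact}
Under Assumption~\ref{ass:W}, $\hat H(\ebar)$ is a diagonal two-local Hamiltonian whose couplings do not depend on $\ebar$. Its eigenvalues satisfy
\begin{equation}
E_x(\ebar)\ge\Phi(\bs p(\bs b),\ebar)\ge\bar W(\ebar)
\qquad\text{for all }x\text{ and all }\ebar\in\R^d.
\label{eq:above}
\end{equation}
Its ground energy $E_0$ is the minimum of $\Phi$ over the encoded fields. Under Eq.~\eqref{eq:window},
\begin{equation}
0\le E_0-\bar W(\ebar)\le\tfrac14d\Delta^2 .
\label{eq:energyerror}
\end{equation}
\end{theorem}

\begin{proof}
Equation~\eqref{eq:Ex} is quadratic in the bits, and $\ebar$ enters only its constant and linear terms. Lemma~\ref{lem:quad} gives $\min_{\bs y}E_x=\Phi(\bs p(\bs b),\ebar)$, and Lemma~\ref{lem:HS} then gives Eq.~\eqref{eq:above}. By Eq.~\eqref{eq:window}, some encoded field $\bs p^*+\bs v$ has $|v_{q,i}|\le\Delta/2$ for all $q,i$, so $\norm{\bs v}^2\le d\Delta^2/4$. Since $\nabla\Phi(\bs p^*)=0$, Eq.~\eqref{eq:smooth} yields Eq.~\eqref{eq:energyerror}.
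\end{proof}

Two variants are useful. First, a law given by a formula needs far fewer auxiliary bits than a general one. Evaluating $\varphi_q^*$ is a strongly concave maximization in $d$ variables, even when $W_q$ is not convex. If $W_q$ can be evaluated in time polynomial in the number of digits, then so can $\varphi_q^*$, by the ellipsoid method~\cite{GLS1988}. The circuit form of Lemma~\ref{lem:quad} then uses $\mathrm{poly}(L)$ qubits per point. Computing an upper approximation with error $\tau$ preserves Eq.~\eqref{eq:above} and adds $\tau$ to the bound in Eq.~\eqref{eq:energyerror}.

Second, the dense operator $\Gamma$ can be avoided by encoding both $\ut$ and $\bs p$ in Eq.~\eqref{eq:Psi}. All couplings then lie within elements, $\hat{\bs M}$ is unchanged, and $E_x\ge\bar W$ still holds. If $\bs a$ is the rounding error of $\ut^*$, the encoding error is at most $\frac12\norm{\bs B\bs a}^2-\langle\bs B\bs a,\bs v\rangle+\norm{\bs v}^2\le\norm{\bs B\bs a}^2+\frac38d\Delta^2$.

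\section{Homogenized stress as a quantum observable}
\label{sec:stress}

We begin with the locality of the displacement encoding of~\cite{HallaDe2026} for nonlinear laws. There, each $\tilde u_j$ is a fixed-point number, and the strain derivative of the Hamiltonian is the diagonal operator with eigenvalues
$\sbar^{\rm avg}(\ut)=\sum_qw_q\nabla W_q(\ebar+\bs B_q\ut)$.

\begin{proposition}[Locality in the displacement encoding]
\label{prop:direct}
Let each $W_q$ be continuously differentiable, and fix $\ebar$. The displacement-encoded stress operators are $k$-local for all encoding intervals and bit numbers if and only if $\sbar^{\rm avg}$ is a polynomial of degree at most $k$ in $\ut$.
\end{proposition}

\begin{proof}
A diagonal operator is $k$-local exactly when its eigenvalue is a polynomial of degree at most $k$ in the bits. Since $\ut$ is affine in the bits, the condition is sufficient. For the converse, use $k+1$ bits per unknown, spacing $h$, and an arbitrary lower corner $\ut$. For any indices $j_0,\dots,j_k$, the mixed difference in the distinct bits $(j_0,0),\dots,(j_k,k)$ vanishes. This is the mixed difference of $\sbar^{\rm avg}$ at $\ut$ with steps $2^\ell h$ in the coordinates $j_\ell$. Divide by $h^{k+1}$ and let $h\to0$. All distributional derivatives of order $k+1$ vanish, so $\sbar^{\rm avg}$ is a polynomial of degree at most $k$.
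\end{proof}

The next theorem shows that the eigenstrain encoding has no such restriction.

\begin{theorem}[Stress observable for nonlinear materials]
\label{thm:observable}
Under Assumption~\ref{ass:W}, the stress operators are
\begin{equation}
\hat{\bar\sigma}_i:=\frac{\partial\hat H}{\partial\bar\varepsilon_i}
=\Big(\bar\varepsilon_i+\frac\Delta2-\bar\xi_i\Big)I+\Delta\sum_{q,\ell}w_q2^{\ell-1}Z_{q,i,\ell}.
\label{eq:sigma}
\end{equation}
They are one-local, commute with $\hat H$, and act on no auxiliary qubit. For a given reference medium and grid, they do not depend on the material laws. Their eigenvalues on $|x\rangle$ form the vector $\bs s_x=\ebar-\pbar(\bs b)$.
\end{theorem}

\begin{proof}
Differentiating Eq.~\eqref{eq:H} gives $\bar\varepsilon_iI-\hat M_i$. This operator is diagonal, and $\hat M_i$ has eigenvalue $\bar p_i(\bs b)$ by Eq.~\eqref{eq:encoding}.
\end{proof}

It remains to show that $\bs s_x$ approximates the stress of the nonlinear RVE. The next theorem does so for every bit string, including those with incorrect auxiliary bits.

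\begin{theorem}[Gap-free accuracy]
\label{thm:accuracy}
Let Assumption~\ref{ass:W} hold, and set $\eta_x=E_x(\ebar)-\bar W(\ebar)$.
\begin{enumerate}
\item[(a)] If $\bar W$ is convex, then $|\bs s_x-\sbar(\ebar)|^2\le2\eta_x$.
\item[(b)] In general, there is a point $(\eps',\bs\sigma')\in\mathcal S$ with $|\eps'-\ebar|\le\sqrt{\eta_x}$ and $|\bs\sigma'-\bs s_x|\le2\sqrt{\eta_x}$.
\end{enumerate}
If Eq.~\eqref{eq:window} holds and a state $\rho$ has $\operatorname{tr}(\rho\hat H)\le E_0+\eta$, then the mean of $\eta_x$ over measurement outcomes is at most $\eta+d\Delta^2/4$. In case (a), therefore,
\begin{equation}
\sum_i\operatorname{tr}\!\big[\rho\,(\hat{\bar\sigma}_i-\bar\sigma_iI)^2\big]\le2\eta+\tfrac12d\Delta^2 .
\label{eq:mse}
\end{equation}
\end{theorem}

\begin{proof}
Each $E_x$ is a paraboloid in the strain, and by Eq.~\eqref{eq:above} it lies above $\bar W$. Thus, for every $\bs h\in\R^d$,
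\begin{equation}
\bar W(\ebar+\bs h)\le E_x(\ebar+\bs h)=\bar W(\ebar)+\eta_x+\bs s_x\cdot\bs h+\tfrac12|\bs h|^2 .
\label{eq:parab}
\end{equation}
In case (a), the left side is at least $\bar W(\ebar)+\sbar\cdot\bs h$. Taking $\bs h=\sbar-\bs s_x$ proves the claim.

For (b), we use the argument of Br{\o}ndsted and Rockafellar~\cite{Brondsted1965}. Equation~\eqref{eq:parab} is equivalent to
\[
\bar\varphi(\ebar+\bs h)\ge\bar\varphi(\ebar)+\pbar\cdot\bs h-\eta_x .
\]
Choose $\bs h$ to minimize the strongly convex function $\bar\varphi(\ebar+\bs h)-\pbar\cdot\bs h+\frac12|\bs h|^2$. Then $\pbar-\bs h\in\partial\bar\varphi(\ebar+\bs h)$, so
\[
\bar\varphi(\ebar)\ge\bar\varphi(\ebar+\bs h)-(\pbar-\bs h)\cdot\bs h .
\]
Adding the two inequalities gives $|\bs h|^2\le\eta_x$. The pair $\eps'=\ebar+\bs h$, $\bs\sigma'=\bs s_x+2\bs h$ lies on $\mathcal S$, which proves (b). The last statements follow by averaging over $x$ and using Eq.~\eqref{eq:energyerror}.
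\end{proof}

Equation~\eqref{eq:mse} bounds the encoding error, the state-preparation error and the single-shot noise together. It applies to the output of a variational eigensolver or an annealer, and to degenerate ground spaces. By comparison, Proposition~1 of~\cite{HallaDe2026} gives $2\norm{\hat{\bar\sigma}_i}\sqrt{\eta/\gamma_g}$ for the preparation error alone, and requires a nondegenerate ground state with gap $\gamma_g$. The proof of (a) also applies to their Hamiltonian, with $\bs C_0$ replaced by the volume-averaged stiffness.

The operators in Eq.~\eqref{eq:sigma} still involve every quadrature point. We now move them to a small register. Let $\bs m\in\R^d$ be encoded with $L'$ bits per component, at the midpoints of $2^{L'}$ equal cells of $[-R',R']$. The spacing is $\Delta'=2^{1-L'}R'$. Define
\begin{equation}
\hat H'(\ebar)=\hat H(\ebar)+2\big|\hat{\bs m}-\tfrac12(\ebar+\hat{\bs M})\big|^2
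=|\ebar|^2I-2\ebar\cdot\hat{\bs m}+\hat H_0+2\big|\hat{\bs m}-\tfrac12\hat{\bs M}\big|^2 .
\label{eq:Hprime}
\end{equation}

\begin{corollary}[Stress register]
\label{cor:register}
Let Assumption~\ref{ass:W} and Eq.~\eqref{eq:window} hold, and let $R'\ge|\ebar|+(\Pi(\bs0,\ebar)/2+d\Delta^2/8)^{1/2}$. Then $\hat H'$ is two-local, and its stress operator $2(\bar\varepsilon_iI-\hat m_i)$ is one-local on $L'$ qubits. Its ground energy is at most $E_0+d\Delta'^2/2$. On a basis state $(x,\bs m)$ with energy $E'$, the stress eigenvalue $\bs s'$ satisfies
\begin{equation}
|\bs s'-\bs s_x|^2=2(E'-E_x).
\label{eq:register}
\end{equation}
If $\bar W$ is convex, any state within $\eta$ of the ground energy has mean-square stress error at most $4\eta+d\Delta^2+2d\Delta'^2$.
\end{corollary}

\begin{proof}
The locality statements follow from the second form in Eq.~\eqref{eq:Hprime}. Put $\bs\zeta=\bs m-(\ebar-\bs s_x/2)$. Then $E'=E_x+2|\bs\zeta|^2$ and $\bs s'=\bs s_x-2\bs\zeta$, which gives Eq.~\eqref{eq:register}.

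Let $x$ be a ground state of $\hat H$. Equation~\eqref{eq:parab} with $\bs h=-\bs s_x$, together with $\bar W\ge0$, gives $|\bs s_x|^2\le2E_0\le2\Pi(\bs0,\ebar)+d\Delta^2/2$. Hence $\ebar-\bs s_x/2\in[-R',R']^d$, and some encoded $\bs m$ has $|\bs\zeta|^2\le d\Delta'^2/4$. This bounds the ground energy.

In the convex case, Theorem~\ref{thm:accuracy}(a) and Eq.~\eqref{eq:register} give $|\bs s'-\sbar|^2\le4\eta_x+4(E'-E_x)=4(E'-\bar W)$ for every basis state. Averaging completes the proof.
\end{proof}

The quantity $\Pi(\bs0,\ebar)$ is a volume average of the phase energies. Thus $R'$ does not grow with the mesh, and only $O(d\log(1/\delta))$ qubits need to be measured to obtain the stress to accuracy $\delta$.

We finish this section with the limits of the construction. Call
\[
\tfrac12\ebar^T\bs C\ebar\,I-\ebar\cdot\hat{\bs M}+\hat H_0
\]
a \emph{linear-field family} if $\bs C$ is a symmetric matrix, the $\hat M_i$ are diagonal and one-local, and $\hat H_0$ is diagonal and two-local, all independent of $\ebar$. The Hamiltonian of~\cite{HallaDe2026}, $\hat H$ and $\hat H'$ all have this form. Let $\mathcal W$ be the class of smooth laws with $W(\bs0)=0$, $\nabla W(\bs0)=\bs0$ and $\frac18\bs I\preceq\nabla^2W\preceq\frac38\bs I$. A family is \emph{$\delta$-accurate} for $W$ if, for all $|\ebar|\le1$, its ground-state stresses are within $\delta$ of $\nabla W(\ebar)$.

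\begin{theorem}[Necessity and qubit count]
\label{thm:optimal}
Fix $d$.
\begin{enumerate}
\item[(a)] A law $W:\R^d\to[0,\infty)$ is a pointwise limit of ground energies of linear-field families with a common $\bs C$ if and only if $\frac14\eps^T\bs C_0\eps-W$ is convex for some $\bs C_0\succ0$.
\item[(b)] As $\delta\to0$, every $W\in\mathcal W$ has a $\delta$-accurate family with $O(\delta^{-d/2})$ qubits and coefficients of size $\delta^{-O(1)}$. For each fixed $c>0$ and each small $\delta$, there is a $W\in\mathcal W$ for which every $\delta$-accurate family with coefficients at most $\delta^{-c}$ in size has $\Omega\big(\delta^{-d/2}/\sqrt{\log(1/\delta)}\big)$ qubits.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:qubits}.

\section{Stress on randomly shifted grids}
\label{sec:shift}

On a fixed grid, the ground-state stress can have an error of order $\Delta$ that repeated measurement does not reduce. We now draw the offset $\bs\xi$ uniformly at random, and write $\E$ for the expectation. The key fact is that the minimizer on a shifted lattice satisfies the continuous equilibrium equations exactly on average.

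\begin{lemma}[Equilibrium in the mean]
\label{lem:mean}
Let $f\in C^1(\R^m)$ tend to infinity at infinity. Let $\Lambda=\prod_j\Delta_j\mathbb Z$, and put $G(\bs\xi)=\min_{\bs\xi+\Lambda}f$. Then $G$ is Lipschitz and $\Lambda$-periodic. For almost every $\bs\xi$, each minimizer $\bs z\in\bs\xi+\Lambda$ satisfies $\nabla f(\bs z)=\nabla G(\bs\xi)$. If $\bs\xi$ is uniform on a cell of $\Lambda$, then $\E\,\nabla f(\bs z)=\bs0$.
\end{lemma}

\begin{proof}
Periodicity holds by definition. On a bounded set of offsets, $G$ is the minimum of finitely many $C^1$ functions. It is therefore Lipschitz and differentiable almost everywhere. We have $G(\bs\xi+\bs v)\le f(\bs z+\bs v)$ for all $\bs v$, with equality at $\bs v=\bs0$. The two gradients thus agree wherever $G$ is differentiable. The gradient of a periodic Lipschitz function has mean zero.
\end{proof}

We first apply this to the displacement encoding of~\cite{HallaDe2026}. Its energy is $F(\ut)=\frac12\ut^T\bs K\ut-\bs f^T\ut$, where $\bs K\succ0$ has condition number $\kappa$, and its spacings are $\Delta_j$.

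\begin{corollary}[Exact stress in linear elasticity]
\label{cor:linear}
Shift the $j$th encoding interval by an independent uniform amount in $[0,\Delta_j)$. Suppose that each shifted interval contains $\tilde u_j^*$ with a margin of $\frac12(\kappa\sum_k\Delta_k^2)^{1/2}$ on both sides. Then the ground-state expectation of the one-local stress observable of~\cite{HallaDe2026}, averaged over the shift, equals the finite-element stress exactly.
\end{corollary}

\begin{proof}
Let $\bs z$ minimize $F$ on the infinite shifted lattice. Comparison with the componentwise nearest point to $\ut^*$ gives
\[
\tfrac12\lambda_{\min}|\bs z-\ut^*|^2\le F(\bs z)-F(\ut^*)\le\tfrac18\lambda_{\max}\sum_k\Delta_k^2 .
\]
Hence $\bs z$ is encoded, and the ground states are the lattice minimizers. Lemma~\ref{lem:mean} gives $\bs K\,\E\bs z=\bs f$, so $\E\bs z=\ut^*$. The averaged stress is affine in $\bs z$.
\end{proof}

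For nonlinear laws, we return to $\hat H$ and assume more regularity.

\begin{assumption}
\label{ass:smooth}
Each $W_q$ is $C^2$, with $\mu\bs I\preceq\nabla^2W_q\preceq\frac12\bs I$ for some $\mu>0$. Each $\nabla^2W_q$ is Lipschitz in the operator norm, with constant $M_3$. The encoding interval satisfies $R>|p_{q,i}^*|+\Delta\sqrt{d/(2\mu w_q)}$ for all $q,i$.
\end{assumption}

The interval can be fixed in advance. If $W_q(\bs0)=0$, then $\frac\mu2\norm{\eps^*}^2\le\Pi(\bs0,\ebar)\le\frac14|\ebar|^2$ and $|\bs p_q^*|\le|\eps_q^*|$. It therefore suffices that
\begin{equation}
R>\frac{|\ebar|+\sqrt d\,\Delta}{\sqrt{2\mu\min_qw_q}} .
\end{equation}
For equal weights, this costs $\frac12\log_2(Q/\mu)+O(1)$ bits per component beyond $\log_2(|\ebar|/\Delta+\sqrt d)$.

Let $A_\infty=\max_q\norm{\partial\eps_q^*/\partial\ebar}$ be the largest strain concentration factor, in the operator norm. Let $\vartheta=(\sum_qw_q^2)^{1/2}$, which equals $Q^{-1/2}$ for equal weights. The next theorem splits the stress error into a fluctuation and a second-order remainder.

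\begin{theorem}[Second-order bias and self-averaging]
\label{thm:shift}
Let Assumptions~\ref{ass:W} and~\ref{ass:smooth} hold, and let $\bs\xi$ be uniform on $[0,\Delta)^{dQ}$. For each $\bs\xi$, let $x$ be a possibly random bit string with $E_x\le E_0+\eta$. For every unit vector $\bs e\in\R^d$, one can write $\bs e\cdot(\bs s_x-\sbar)=X+Y$ with
\begin{equation}
\E X^2\le\frac1\mu\Big(\eta+\frac{\sqrt d}{\pi}\,\vartheta\Delta^2\Big),
\qquad
|Y|\le\frac{2M_3A_\infty}{\mu}\,\big(d\Delta^2+4\eta\big).
\label{eq:shift}
\end{equation}
For ground states ($\eta=0$), $\E X=0$. For linear materials, $Y=0$, and the factor $1/\mu$ in the first bound can be replaced by $2$.
\end{theorem}

The proof is in Appendix~\ref{app:shift}. With equal weights, one ground state on one shifted grid has root-mean-square error $O(\Delta^2+\Delta Q^{-1/4})$. Averaging over $N_s$ independent shifts gives $O(\Delta^2+\Delta Q^{-1/4}N_s^{-1/2})$, and the $\Delta^2$ term is absent for linear materials. The only constant that can grow under mesh refinement is $A_\infty$, for instance at the corners of an inclusion. Each shift requires a new ground-state search.

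The stress register can be used here as well. By Corollary~\ref{cor:register}, a ground state of $\hat H'$ satisfies the energy hypothesis with $\eta=d\Delta'^2/2$, and has $|\bs s'-\bs s_x|\le\sqrt d\,\Delta'$.

\section{Analytical examples}
\label{sec:example}

In this section, three one-dimensional examples illustrate Proposition~\ref{prop:direct} and show that the orders in $\Delta$ are sharp.

\emph{Two elements.} Consider a periodic bar of two equal elements with the same continuous stress law $\sigma$ and strains $\bar\varepsilon\pm\tilde u$. The averaged stress $\frac12[\sigma(\bar\varepsilon+\tilde u)+\sigma(\bar\varepsilon-\tilde u)]$ is even in $\tilde u$, so it is affine in $\tilde u$ only if it is constant. This holds for all $\bar\varepsilon$ only if $\sigma$ is affine. By Proposition~\ref{prop:direct}, every nonlinear law produces multi-qubit stress terms in the displacement encoding for some strain and grid. Equation~\eqref{eq:sigma} has none.

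\emph{First-order error on a fixed grid.} Take a periodic bar of $Q$ equal elements with $W=\varepsilon^2/4$. Then $\Gamma=I-P$, $\varphi^*(p)=p^2$, and $\Phi=\frac12(\bar\varepsilon-\bar p)^2+\frac12\norm{\bs p}^2$. Let $\bs\xi=\bs0$ and $\bar\varepsilon=\Delta/2$. Since $p^2\ge\Delta p$ on $\Delta\mathbb Z$, we have $\Phi(\bs p)-\Phi(\bs0)\ge\bar p^2/2$. Every ground state therefore has $\bar p=0$ and stress $\Delta/2$, while the true stress is $\Delta/4$. The error is $\Delta/4$ on every mesh. With a random shift and an interval as in Assumption~\ref{ass:smooth}, the error has mean zero and root mean square at most $\sqrt{2/\pi}\,\Delta Q^{-1/4}$.

\emph{Second-order bias on a shifted grid.} Take a single material point with a $C^3$ law satisfying Assumption~\ref{ass:smooth}, so that $\Phi=\frac12\bar\varepsilon^2-\bar\varepsilon p+\varphi^*(p)$. The lattice minimizer is uniform on the interval $[a-\Delta/2,a+\Delta/2]$ at whose ends $\Phi$ takes equal values. Hence $\Phi'(a)+\Delta^2\Phi'''(a)/24=o(\Delta^2)$. At $p^*$ we have $\Phi'=0$, $\Phi''=(1-W'')^{-1}$ and $\Phi'''=W'''(1-W'')^{-3}$. It follows that
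\begin{equation}
\E s_x-\bar\sigma=p^*-a=\frac{W'''(\bar\varepsilon)}{24\,(1-W''(\bar\varepsilon))^2}\,\Delta^2+o(\Delta^2).
\end{equation}

\section{Conclusion}
\label{sec:conclusion}

One-locality of the homogenized stress does not depend on linear elasticity. In eigenstrain variables, it holds for every material with a tangent bounded above, and this condition characterizes the laws that linear-field families can represent. The stress can be read from a register of logarithmic size, and its error is controlled by the energy without a spectral gap. Random shifts make the ground-state stress unbiased for linear materials and second-order accurate for smooth, uniformly convex ones.

Some limitations remain. We claim no computational speedup and give no guarantee that low-energy states can be prepared efficiently. The encoding uses $dQ$ numbers and, for nonlinear laws, auxiliary qubits. History-dependent materials are treated one increment at a time, and updating their internal variables requires the local fields. For nonconvex laws, the results concern global minimizers. Laws with an unbounded tangent, such as neo-Hookean energies near zero volume, must first be truncated. We do not know whether the rate $Q^{-1/4}$ in Theorem~\ref{thm:shift} can be improved to $Q^{-1/2}$.

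\appendix

\section{Auxiliary qubits and lower bounds}
\label{app:qubits}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
On bits, the polynomial $\chi(a,b,y)=ab-2(a+b)y+3y$ vanishes if $y=ab$ and is at least $1$ otherwise. Split the $m$ bits into two halves. Expand $f$ as a multilinear polynomial with coefficients $c_{U,V}$, where $U$ and $V$ are subsets of the first and second half. M\"obius inversion gives $|c_{U,V}|\le2^m\max|f|$.

Set $y_\emptyset=1$ and $y_{\{j\}}=b_j$. Introduce an auxiliary bit $y_U$ for each larger subset $U$ of either half. There are at most $2^{\lceil m/2\rceil}+2^{\lfloor m/2\rfloor}\le3\cdot2^{m/2}$ of these. With $j(U)=\max U$, define
\[
g=\sum_{U,V}c_{U,V}\,y_Uy_V+\Big(\sum_{U,V}|c_{U,V}|\Big)\sum_{|U|\ge2}\chi\big(y_{U\setminus\{j(U)\}},b_{j(U)},y_U\big),
\]
where the last sum runs over both halves. If all penalties vanish, each $y_U$ is the product of its bits and $g=f$. Otherwise, the penalty is at least $\sum|c_{U,V}|$, which bounds the change in the first sum, so $g\ge f$.

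For a circuit, give each gate an output bit $y$ and the penalty $\chi(a,b,1-y)$, where $a,b$ are its inputs. The fixed-point value is linear in the output bits. A penalty weight equal to the range of this linear form suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(a) For a linear-field family, $\frac12\ebar^T\bs C\ebar-E_0(\ebar)$ is a maximum of affine functions. It is convex, and so is a pointwise limit of such functions. Any $\bs C_0\succ0$ with $\bs C_0\succeq2\bs C$ then has the required property. Conversely, apply Theorem~\ref{thm:exact} to a single material point, with $R\to\infty$ and $\Delta\to0$.

(b) For $W\in\mathcal W$ and $|\ebar|\le1$, we have $|\bs p^*|\le1$ and $0\le\varphi^*(\bs p)\le|\bs p|^2$. Take $R=2$ and the least $L$ with $\Delta\le\min(1,\delta\sqrt{2/d})$. Theorem~\ref{thm:accuracy} gives $\delta$-accuracy. Lemma~\ref{lem:quad} with $m=dL$ gives the bounds on qubits and coefficients.

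For the lower bound, we use a packing argument of Kolmogorov--Tikhomirov type~\cite{Kolmogorov1959}. Fix a smooth function $\beta$ supported in the unit ball, with $\beta(\bs0)=a>0$ and $\norm{\nabla^2\beta}\le\frac18$. Put $r=8\delta/a$. Inside the unit ball, choose $J=\Omega(\delta^{-d})$ disjoint closed balls of radius $r$ that avoid the origin, with centers $\bs z_k$. For $\bs t\in\{0,1\}^J$, the law
\[
W_{\bs t}(\eps)=\tfrac18|\eps|^2+r^2\sum_kt_k\,\beta\big((\eps-\bs z_k)/r\big)
\]
belongs to $\mathcal W$. Let $\bs z_k'$ lie on the boundary of the $k$th ball, and write $D_kf=f(\bs z_k)-f(\bs z_k')$. Then $D_kW_{\bs t}=D_kW_{\bs0}+ar^2t_k$.

Along a segment, a ground energy $E_0$ is continuous and piecewise quadratic, and its derivative is given by a ground-state stress. A $\delta$-accurate family for $W_{\bs t}$ therefore has $|D_kE_0-D_kW_{\bs t}|\le\delta r=ar^2/8$.

Suppose that each $W_{\bs t}$ has such a family on at most $N\ge1$ qubits. Add idle qubits so that all have $N$. Each family is specified by $T=O(N^2)$ coefficients in $[-\delta^{-c},\delta^{-c}]$. For $|\ebar|\le1$, each coefficient multiplies an operator of norm at most one. If the coefficients of the families for $\bs t$ and $\bs t'$ agree to within $ar^2/(8T)$, their ground energies agree to within $ar^2/8$. Then $ar^2|t_k-t_k'|\le ar^2/2$ for every $k$, so $\bs t=\bs t'$. Counting boxes in coefficient space gives
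\[
2^J\le\Big(1+\frac{16\,T\delta^{-c}}{ar^2}\Big)^T .
\]
Thus $T\log(T/\delta)=\Omega(\delta^{-d})$. Either $T\ge\delta^{-d}$, or $\log(T/\delta)\le(d+1)\log(1/\delta)$. In both cases $N^2=\Omega(\delta^{-d}/\log(1/\delta))$.
\end{proof}

\section{Error analysis for shifted grids}
\label{app:shift}

The proof uses an adjoint field, as in goal-oriented error estimation~\cite{Becker2001}. The fluctuation of the stress is then bounded by that of the ground energy, in the manner of self-averaging arguments for disordered magnets~\cite{Chatterjee2015}.

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
\emph{Step 1: convexity.} We have $\nabla^2\varphi_q^*(\bs p)=(\bs I-\nabla^2W_q(\eps))^{-1}$ at $\eps=\nabla\varphi_q^*(\bs p)$. This matrix lies between $(1+\mu)\bs I$ and $2\bs I$. It is Lipschitz in $\bs p$ with constant $8M_3$, because the inverses have norm at most $2$ and $\nabla\varphi_q^*$ is $2$-Lipschitz. Since $I-\Gamma\succeq P$,
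\begin{equation}
\nabla^2\Phi\succeq P+\mu I .
\label{eq:hess}
\end{equation}

\emph{Step 2: the lattice minimizers are encoded.} Let $G(\bs\xi)$ be the minimum of $\Phi$ on the infinite lattice $\bs\xi+\Delta\mathbb Z^{dQ}$, attained at $\bs z$. Equations~\eqref{eq:smooth} and~\eqref{eq:hess} give
\[
\tfrac\mu2\norm{\bs z-\bs p^*}^2\le G(\bs\xi)-\bar W\le\tfrac14d\Delta^2 .
\]
Thus $|\bs z_q-\bs p_q^*|\le\Delta\sqrt{d/(2\mu w_q)}$. By Assumption~\ref{ass:smooth}, $\bs z$ is encoded, so $E_0=G(\bs\xi)$. The field $\bs p=\bs p^*+\bs v$ decoded from $x$ satisfies
\begin{equation}
\Phi(\bs p)\le G(\bs\xi)+\eta,
\qquad
\norm{\bs v}^2\le\frac{d\Delta^2+4\eta}{2\mu}.
\label{eq:near}
\end{equation}

\emph{Step 3: splitting the error.} Let $\mathcal K=\nabla^2\Phi(\bs p^*)$, and solve $\mathcal K\bs A=\bs e$, with $\bs e$ regarded as a constant field. The field $\bs A$ does not depend on $\bs\xi$. Differentiating $\nabla\Phi(\bs p^*,\ebar)=0$ in the strain direction $\bs e$ shows that
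\[
\bs A_q=\frac{\partial\bs p_q^*}{\partial\ebar}\,\bs e=\big(\bs I-\nabla^2W_q(\eps_q^*)\big)\frac{\partial\eps_q^*}{\partial\ebar}\,\bs e,
\qquad\text{so}\qquad|\bs A_q|\le A_\infty .
\]
By Eq.~\eqref{eq:hess}, $|\bar{\bs A}|^2+\mu\norm{\bs A}^2\le\langle\bs A,\mathcal K\bs A\rangle=\bs e\cdot\bar{\bs A}\le|\bar{\bs A}|$. Hence
\begin{equation}
\langle\bs A,\mathcal K\bs A\rangle\le1,
\qquad
\norm{\bs A}^2\le\frac1{4\mu}.
\label{eq:A}
\end{equation}
Step~1 gives $\nabla\Phi(\bs p)=\mathcal K\bs v+\bs r$ with $|\bs r_q|\le4M_3|\bs v_q|^2$. Therefore
\[
\bs e\cdot(\bs s_x-\sbar)=-\langle\bs A,\mathcal K\bs v\rangle=X+Y,
\qquad
X=-\langle\bs A,\nabla\Phi(\bs p)\rangle,
\qquad
Y=\langle\bs A,\bs r\rangle .
\]
We have $|Y|\le4M_3A_\infty\norm{\bs v}^2$, and Eq.~\eqref{eq:near} gives the stated bound. For linear materials, $\bs r=0$. If $\eta=0$, then $\bs p$ is a lattice minimizer, and Lemma~\ref{lem:mean} gives $\E X=0$.

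\emph{Step 4: variance of the ground energy.} Moving one coordinate of $\bs z$ by $\pm\Delta$ cannot lower $\Phi$. By Eq.~\eqref{eq:smooth},
\[
0\le\pm\Delta w_q(\nabla\Phi(\bs z))_{q,i}+w_q\Delta^2 .
\]
Lemma~\ref{lem:mean} then gives $|\partial G/\partial\xi_{q,i}|=w_q|(\nabla\Phi(\bs z))_{q,i}|\le w_q\Delta$ almost everywhere. The Poincar\'e inequality on the torus of side $\Delta$, which follows from Parseval's identity, yields
\begin{equation}
\operatorname{Var}G\le\Big(\frac\Delta{2\pi}\Big)^2\sum_{q,i}\E\Big(\frac{\partial G}{\partial\xi_{q,i}}\Big)^2\le\frac{d\,\vartheta^2\Delta^4}{4\pi^2}.
\label{eq:varG}
\end{equation}

\emph{Step 5: second moment of $X$.} Put $\lambda=1/(2\mu)$ in general, and $\lambda=1$ for linear materials. For $t>0$, the point $\bs p\pm t\bs A$ lies on the lattice with offset $\bs\xi\pm t\bs A$. Equations~\eqref{eq:smooth}, \eqref{eq:near} and~\eqref{eq:A} give
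\[
G(\bs\xi\pm t\bs A)\le\Phi(\bs p\pm t\bs A)\le G(\bs\xi)+\eta\mp tX+\tfrac12\lambda t^2 .
\]
In the linear case, we have used the exact quadratic expansion of $\Phi$ in place of Eq.~\eqref{eq:smooth}. With $V_\pm=G(\bs\xi)-G(\bs\xi\pm t\bs A)$, it follows that
\[
t|X|\le\eta+\tfrac12\lambda t^2+\max(V_+,V_-,0).
\]
The uniform measure on the torus is translation invariant, so $V_-$ has the same distribution as $-V_+$. Hence
\[
\E\max(V_+,V_-,0)^2\le\E\max(V_+,0)^2+\E\max(-V_+,0)^2=\E V_+^2\le4\operatorname{Var}G .
\]
The triangle inequality gives $(\E X^2)^{1/2}\le(\eta+2\sqrt{\operatorname{Var}G})/t+\lambda t/2$. Minimizing over $t$ gives
\[
\E X^2\le2\lambda\big(\eta+2\sqrt{\operatorname{Var}G}\big).
\]
Inserting Eq.~\eqref{eq:varG} proves Eq.~\eqref{eq:shift} and its linear version.
\end{proof}

\end{document}
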